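# The enhanced Riley conjecture, and Riley's inequality for all Montesinos knots

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K\subset S^3$ be a knot with meridian $\mu$, longitude $\lambda$ and signature $\sigma=\sigma(K)$. Our convention is that the positive trefoil has $\sigma=-2$. A *real parabolic representation* is a nonabelian homomorphism $\rho:\pi_1(S^3\setminus K)\to SL_2(\mathbb R)$ with $\operatorname{tr}\rho(\mu)=2$. Let $\nu(K)\le\infty$ be the number of these up to conjugacy in $GL_2(\mathbb R)$, that is, the number of their characters. For a 2-bridge knot, $\nu(K)$ is the number of real roots of the Riley polynomial [R].

The universal cover $\widetilde G$ of $SL_2(\mathbb R)$ acts on the line of arguments of nonzero plane vectors. Its centre is generated by $\zeta:\theta\mapsto\theta+\pi$. Put $\operatorname{trans}(g)=\lim g^n(0)/(n\pi)$. A real parabolic $\rho$ has a unique lift $\tilde\rho$ with $\operatorname{trans}\tilde\rho(\mu)=0$. Its *height* is the integer $|\operatorname{trans}\tilde\rho(\lambda)|$, which depends only on the character.

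### Previous results

Gordon [G] proved Riley's conjecture that $\nu(K)\ge|\sigma|/2$ for 2-bridge knots; see also Marché [Ma]. The strongest later results I know are due to Dunfield and Rasmussen [DR].

* For small knots (those with no closed essential surface in the exterior), they count real parabolic characters $\chi$ with integer Casson–Lin multiplicities $n_\chi$. For small alternating or Montesinos knots the total is $-\sigma/2$. This gives Riley's inequality for those knots, *counted with multiplicity*.
* They refine the total to the extended Lin invariant $\tilde h(K)=\sum_\chi n_\chi(t^{h(\chi)}+t^{-h(\chi)})$, where $h(\chi)$ is the height. Their **Enhanced Riley Conjecture** predicts $\tilde h(K)$ for 2-bridge knots. They checked it modulo 2 for determinants below 500.
* For a 2-bridge knot with $\sigma\neq0$ they prove, up to mirror image, that all surgeries with slope in $(-\infty,1)$ have left-orderable fundamental group. They expect that this interval can be improved to $(-\infty,|\sigma|-1)$.

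### New results

**Theorem A.** *The Enhanced Riley Conjecture is true. For every 2-bridge knot,*
$$\tilde h(K)=-\frac{t^{\sigma}-t^{-\sigma}}{t-t^{-1}}.$$
*The number of real parabolic characters of height $h$ is odd if and only if $h\in\{1,3,\dots,|\sigma|-1\}$.*

**Theorem B.** *If $K$ is a 2-bridge knot with $\sigma<0$, then $r$-surgery on $K$ has left-orderable fundamental group for every rational $r<|\sigma|-1$.*

Section 5 defines a class of *odd arborescent knots*. It contains all 2-bridge knots and all Montesinos knots whose tangle fractions have odd denominators.

**Theorem C.** *An odd arborescent knot has a real parabolic representation of each height $1,3,\dots,|\sigma|-1$.*

**Theorem D.** *Every Montesinos knot satisfies $\nu(K)\ge|\sigma|/2$.*

Each of Theorems A, C and D implies Gordon's theorem. Theorem D removes both the multiplicities and the smallness hypothesis from the Montesinos result of [DR]. Montesinos knots of length at least four are never small [O].

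Theorem C does not extend to all Montesinos knots. The torus knot $T(3,4)$ is Montesinos with $|\sigma|=6$, and its group is $\langle x,y\mid x^3=y^4\rangle$ with $x^3=\mu^{12}\lambda$ central. At height 3, the element $\tilde\rho(x)$ would have integer translation number and central cube. It would then be central, and $\rho$ would be abelian.

The main tool is a continuous angle, in the spirit of Prüfer's form of Sturm theory, which replaces Gordon's Sturm sequence. The passage from translation numbers to orderability follows [CD]. Colouring diagrams by vectors is the symplectic quandle method, as in [CKKY].

## 2. Notation

Write $\langle y,z\rangle=\det(y,z)$ on $\mathbb R^2$, with standard basis $e_1,e_2$. Given a parameter $u\geq0$ and a vector $y\neq0$, put
$$T_y(z)=z+u\langle z,y\rangle y .$$
Then $T_{-y}=T_y$, and $gT_yg^{-1}=T_{gy}$ for $g\in SL_2(\mathbb R)$. Also
$$\operatorname{tr}(T_yT_z^{\pm1})=2\mp u^2\langle y,z\rangle^2. \tag{1}$$
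Let $\widetilde T_y\in\widetilde G$ be the lift fixing $\arg y+\pi\mathbb Z$. It moves every point forward by an amount in $[0,\pi)$. We set $\operatorname{sign}0=0$.

## 3. Proof of Theorem A

Schubert's diagram of a 2-bridge knot gives the presentation
$$\langle a,b\mid wa=bw\rangle,\qquad w=a^{\epsilon_1}b^{\epsilon_2}\cdots a^{\epsilon_{2n-1}}b^{\epsilon_{2n}},\qquad \epsilon_i=\epsilon_{2n+1-i}=\pm1.$$
Here $a,b$ are the meridians of the bridges, $w$ is read along an underpass, and the $\epsilon_i$ are crossing signs. In our convention $\sigma=-\sum\epsilon_i$. We take $\mu=a$ and $\lambda=w^*wa^{2\sigma}$, where $w^*$ is $w$ with $a$ and $b$ exchanged. See [R] and [Mu, Theorem 9.3.6].

On $\Omega=\{(u,v):0\le v\le u,\ uv\le1\}$ put $c=\sqrt{1-uv}$ and
$$A=\begin{pmatrix}c&-u\\v&c\end{pmatrix},\qquad B=\begin{pmatrix}c&-v\\u&c\end{pmatrix},\qquad W=w(A,B).$$
Transposition followed by conjugation by $\operatorname{diag}(1,-1)$ is an anti-automorphism exchanging $A$ and $B$. It therefore fixes $W$, so $W_{12}=-W_{21}$. Direct multiplication now gives
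$$WA-BW=-f\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad f=uW_{11}-vW_{22}. \tag{2}$$

For the rest of this section $v=0$, so $A=T_{e_1}$ and $B=T_{e_2}$. In a real parabolic representation, the images of $a$ and $b$ are noncommuting and conjugate in $SL_2(\mathbb R)$. Hence they have this form, up to $GL_2(\mathbb R)$-conjugacy, for a unique $u>0$. The characters thus correspond to the positive zeros of $W_{11}$. This entry is the Riley polynomial evaluated at $-u^2$, so these zeros are simple [R, Theorem 3].

Put $\widetilde W=w(\widetilde T_{e_1},\widetilde T_{e_2})$ and $\Theta(u)=\widetilde W(0)$. This is a continuous argument of $We_1$.

**Lemma 1.** *We have $\Theta(0)=0$ and $\lim_{u\to\infty}\Theta(u)=-\sigma\pi/2$. The parameter $u$ gives a representation exactly when $2\Theta(u)/\pi$ is an odd integer, and then $\operatorname{trans}\tilde\rho(\lambda)=2\Theta(u)/\pi$.*

*Proof.* Clearly $\Theta(0)=0$. Apply the letters of $W$ to $e_1$ from right to left. They alter the two coordinates alternately. After step $j\geq 1$, the altered coordinate is a polynomial in $u$ of degree $j$, and the other has degree $j-1$. So as $u\to\infty$, the successive directions tend alternately to the two axes. A letter with exponent $\epsilon$ changes the argument by an amount in $\epsilon[0,\pi)$, which must therefore tend to $\epsilon\pi/2$. Summing gives the limit.

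We have $W_{11}=0$ exactly when $\Theta-\pi/2\in\pi\mathbb Z$. Conjugation by $\theta\mapsto\theta+\pi/2$ exchanges $\widetilde T_{e_1}$ and $\widetilde T_{e_2}$. Hence at such a parameter
$$\tilde\rho(\lambda)(0)=\tilde\rho(w^*)(\Theta)=\widetilde W(\Theta-\pi/2)+\pi/2=2\Theta.$$
Since $2\Theta\in\pi\mathbb Z$, this gives the translation number. ∎

It remains to identify the multiplicities. Let $\Sigma$ be the four-punctured bridge sphere, with $\pi_1\Sigma=\langle s_1,\dots,s_4\mid s_1s_2s_3s_4\rangle$. This group surjects onto the free group $\langle a,b\rangle$ of the upper handlebody. Choose $s_1,s_2$ around the ends of the underpass, so that
$$s_1\mapsto waw^{-1},\qquad s_2\mapsto b^{-1},\qquad s_3\mapsto\text{a conjugate of $a$ or $b$}. \tag{3}$$
The lower handlebody imposes $s_1s_2=1$, and its group is free on $s_1,s_3$.

We use the following from [DR]. The irreducible $SL_2(\mathbb R)$ characters of $\pi_1\Sigma$ with every $s_i$ parabolic of trace 2 form an oriented smooth surface. Those extending over the upper and lower handlebodies form oriented curves $L_1,L_2$. The multiplicities $n_\chi$ are the local intersection numbers of these curves, and $\sum n_\chi=-\sigma/2$.

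Every intersection lies on the arcs $L_i^+\subset L_i$ where the two free generators have conjugate images in $SL_2(\mathbb R)$. Both arcs are connected, and $L_1^+$ is parametrized by $u>0$.

**Lemma 2.** *There is a sign $\kappa$, independent of $\chi$, such that $n_\chi=\kappa\operatorname{sign}\Theta'(u)\ne0$.*

*Proof.* Consider the smooth function $E=\operatorname{tr}(s_1s_2s_3)-\operatorname{tr}(s_2s_1s_3)$ on the surface. If $s_1,s_2,s_3$ map to $T_x,T_y^{-1},T_z$, then expansion gives
$$E=2u^3\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle .$$
On $L_2^+$ we may take $x=y$, so $E=0$. Irreducibility gives $\langle y,z\rangle\neq0$ there.

Let $\xi$ be the traceless part of $T_y^{-1}T_z$. Replacing $(y,z)$ by $(e^{t\xi}y,e^{t\xi}z)$ preserves $s_2s_3$, so it defines a path in the surface. At $t=0$, the derivative of $\langle x,e^{t\xi}y\rangle$ is
$$\langle y,\xi y\rangle=\langle y,T_zy\rangle=u\langle y,z\rangle^2\neq0.$$
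Thus $dE$ is nowhere zero along the connected arc $L_2^+$, and it coorients that arc.

On $L_1^+$ we take $x=We_1$ and $y=e_2$. Then $\langle x,y\rangle=|x|\cos\Theta$, and at an intersection point $x=(\sin\Theta)y$. At such a point
$$dE/du=2u^3\langle y,z\rangle^2\,\Theta'(u).$$
This is nonzero because the zeros of $W_{11}$ are simple. The lemma follows. ∎

By Lemma 1, the signed number of times $2\Theta/\pi$ crosses an odd integer $h$ is $-\operatorname{sign}\sigma$ if $h$ lies between $0$ and $-\sigma$, and zero otherwise. If $\sigma=0$, Lemma 2 gives $\tilde h(K)=0$. If $\sigma\neq0$, the identity $\sum n_\chi=-\sigma/2$ forces $\kappa=1$, and the formula follows. The parity statement holds because every $n_\chi$ is $\pm1$. This proves Theorem A. ∎

## 4. Proof of Theorem B

We extend the integer $2\Theta/\pi$ to a locally constant function on the representations in $\Omega^\circ=\Omega\cap\{u>v\}$.

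Let $C$ be the image of $s_3$ under (3) and $(a,b)\mapsto(A,B)$. Put $B_0=B-cI$, $C_0=C-cI$, and
$$Y=\begin{pmatrix}0&1\\1&0\end{pmatrix}W^{-1}=\begin{pmatrix}-W_{21}&W_{11}\\W_{22}&W_{21}\end{pmatrix},\qquad g=-\operatorname{tr}(YC_0).$$

**Lemma 3.** *The functions $f,g$ have no common zero in $\Omega^\circ$. At points of $\Omega^\circ$ with $v=f=0$, the sign of $g$ is that of $W_{21}$.*

*Proof.* By (2), $s_1\mapsto B-fY$. Hence $s_4^{-1}\mapsto C-fYB^{-1}C$. Both this matrix and $C$ have trace $2c$. The set $f\neq0$ is dense, so $\operatorname{tr}(YB^{-1}C)=0$ identically. Also $\operatorname{tr}Y=0$ and $\operatorname{tr}(YB_0)=f$. Expanding at a zero of $f$ gives
$$\operatorname{tr}(YB_0C_0)=-cg. \tag{4}$$

At such a zero, $Y$ and $YB_0$ are linearly independent traceless matrices, both orthogonal to $B_0$ for the trace form. If $g=0$, they are also orthogonal to $C_0$, so $C_0\in\mathbb RB_0$. The images of $s_1,s_2,s_3$ then commute, which gives $AB=BA$. This is false when $u>v$.

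If $v=f=0$, then $YB_0=W_{21}B_0$. Writing $C=T_z$, equation (4) becomes $g=W_{21}u^2\langle e_2,z\rangle^2$. ∎

The coordinates $(uv,u-v)$ identify $\Omega^\circ$ with $[0,1]\times(0,\infty)$. So the vector $(f,g)$ has a continuous argument $\Psi$ on $\Omega^\circ$. By Lemma 3 we can choose it so that, on $v=0$, the functions $\Psi-h\pi/2$ and $\Theta-h\pi/2$ have the same sign for every odd $h$.

The semialgebraic set $Z=\{f=0\}\cap\Omega^\circ$ has finitely many components, and $\Psi$ is constant on each. It has three further properties.

1. It is bounded, since $f=\pm u^{2n+1}+O(u^{2n})$ uniformly on $\Omega$ as $u\to\infty$.
2. It misses $uv=1$. There $W=\pm(AB)^n$, so $f=\pm(u^{2n+1}-v^{2n+1})$.
3. Its closure misses the origin. Indeed, $f$ vanishes on $u=v$, and near the origin $f/(u-v)$ is analytic with value 1 at the origin.

Assume $\sigma<0$ and put $h=|\sigma|-1$. We claim that some component of $\Psi^{-1}(h\pi/2)$ meets $v=0$ and has a limit point on $u=v$. Otherwise, the components meeting $v=0$ would form a compact, isolated set of zeros of $\Psi-h\pi/2$. Regard $uv$ as a homotopy parameter. The degree of this set of zeros is 1 at $uv=0$ by Lemma 1, and 0 at $uv=1$ by property 2. This contradicts homotopy invariance.

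Let $\Gamma$ be the closure in $\Omega$ of such a component. It is a connected set of representations. Lift $A,B$ continuously over $\Omega$, starting from the identity at the origin. The lifts have the same translation number $\tau_\mu\in[0,\frac12]$, so they satisfy the knot relation on $\Gamma$. Let $\tau_\lambda$ be the translation number of $\lambda$, a continuous function on $\Gamma$. Then:

* where $v=0$, we have $(\tau_\mu,\tau_\lambda)=(0,h)$;
* where $u=v$, the representation is abelian, so $\tau_\lambda=0$, and $\tau_\mu>0$ by property 3.

Let $r=p/q<h$ be nonzero. Put $j=0$ if $r<0$, and $j=1$ if $r>0$. The function $\tau_\lambda+r(\tau_\mu-j)$ is positive at all points of the first kind and negative at all points of the second. It therefore vanishes at a point of $\Gamma$ with $0<v<u$.

Multiply the lift at this point by the central character $\mu\mapsto\zeta^{-j}$. Since $A$ is elliptic, the peripheral subgroup maps into a conjugate of $\widetilde{SO(2)}$, on which $\operatorname{trans}$ is an injective homomorphism. Hence $\mu^p\lambda^q$ maps to 1. We obtain a nontrivial homomorphism from the group of the surgered manifold to the left-orderable group $\widetilde G$. For $r=0$, use the surjection onto $\mathbb Z$ instead.

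By [HT], the only reducible surgeries on nontrivial 2-bridge knots are $2k$-surgeries on the torus knots $T(2,k)$. These lie outside our range. A compact orientable irreducible 3-manifold whose group maps nontrivially to a left-orderable group has left-orderable group [BRW, Theorem 1.1]. This proves Theorem B. ∎

## 5. Odd arborescent knots

### 5.1. Diagrams and signatures

Consider two-strand tangles with both strands entering on the left and leaving on the right. Let $[n]$ be the horizontal twist with $|n|$ crossings of the sign of $n$. Write $+$ for horizontal sum. Let $N(R)$ be the closure joining the two top ends to each other and the two bottom ends to each other. For $\epsilon=\pm1$, let $R^\epsilon$ be obtained by twisting the two top ends of $R$ about each other, adding two crossings of sign $\epsilon$.

Let $\mathcal O$ be the smallest class of diagrams containing $[\pm2]$ and closed under sums and $R\mapsto R^{\epsilon}$. An **odd arborescent knot** is a knot of the form
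$$K(R)=N(R+[-1]),\qquad R\in\mathcal O.$$

Define the Conway fraction $F(R)$ and an integer $m(R)$ recursively. For $[\pm2]$ they are $\pm2$ and $\pm1$. Both add under sums. Under $R\mapsto R^\epsilon$,
$$F\mapsto \frac{F}{1+2\epsilon F},\qquad\text{and}\quad 2m-\operatorname{sign}F\quad\text{is unchanged}.$$
The fraction $F$ always has even numerator and odd denominator. In particular $1+2\epsilon F\ne0$ and $F\neq1$.

By the Euclidean algorithm, every such fraction comes from a rational tangle built from $[\pm2]$ by the operations $R\mapsto R+[\pm2]$ and $R\mapsto R^\epsilon$. In a Montesinos knot with odd denominators, move half twists out of the tangles to make all numerators even. The remaining number of half twists is odd, since there is only one component. So these knots, which include the 2-bridge knots, are odd arborescent.

**Lemma 4.** *For $R\in\mathcal O$,*
$$-\sigma(N(R))=2m-\operatorname{sign}F,\qquad -\sigma(K(R))=2m-1-\operatorname{sign}(F-1).$$

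*Proof.* Checkerboard colour the diagram with the top and bottom regions white. At every crossing, the oriented smoothing joins the black corners. For such a diagram the Gordon–Litherland formula [GL] reads
$$\sigma=\operatorname{sig}G-\sum_c\epsilon_c,\qquad G=\sum_c\epsilon_c(w_c-w_c')^2 .$$
There is one variable for each white region, with the bottom one set to zero. The variables at the crossing $c$ are $w_c,w'_c$, and $\epsilon_c$ is its sign.

Let $w$ be the top variable and $G^0$ the restriction of $G$ to $w=0$. We claim that $G^0$ is nondegenerate, that completing squares gives $G=G^0\oplus Fw^2$, and that $\sum\epsilon_c-\operatorname{sig}G^0=2m$.

This is clear for $[\pm2]$ and is preserved by sums. Twisting adds to $G^0$ the block
$$\begin{pmatrix}F+\epsilon&-\epsilon\\-\epsilon&2\epsilon\end{pmatrix}$$
of determinant $1+2\epsilon F$, and changes the coefficient of $w^2$ to $F/(1+2\epsilon F)$. If the determinant is positive, the block has signature $2\epsilon$ and $\operatorname{sign}F$ is unchanged. Otherwise the block has signature 0, and $\operatorname{sign}F$ changes from $-\epsilon$ to $\epsilon$. This proves the claim. Finally, adding $[-1]$ lowers both $F$ and the writhe by 1. ∎

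### 5.2. Paths of colourings

We need the classical mountain climbing lemma (compare [W]).

**Lemma 5.** *Let $f_1,\dots,f_r:[0,1]\to[0,1]$ be continuous and semialgebraic, with $f_i(0)=0$ and $f_i(1)=1$. There is a continuous semialgebraic path $(s_1,\dots,s_r)$ from $(0,\dots,0)$ to $(1,\dots,1)$ along which $f_1(s_1)=\dots=f_r(s_r)$. It can be chosen to visit each endpoint only once.*

*Proof.* Take $r=2$ and $\varepsilon>0$. The function $f_1(s)-f_2(t)+\varepsilon(s-t)$ has opposite strict signs on the two open boundary arcs of the square between $(0,0)$ and $(1,1)$. So its zero set contains a continuum joining these corners. A Hausdorff limit as $\varepsilon\to0$ shows that the corners lie in one component of $\{f_1(s)=f_2(t)\}$. Components of semialgebraic sets are semialgebraically path connected. Now induct on $r$, and trim the ends of the path. ∎

We also apply the lemma to $[0,\infty]$, identified semialgebraically with $[0,1]$.

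A *colouring with parameter $u$* assigns nonzero vectors to the arcs of an oriented diagram. A strand coloured $z$ that passes under an arc coloured $y$, at a crossing of sign $\epsilon$, must emerge coloured $T_y^\epsilon z$. The matrices $T_z$ then satisfy the Wirtinger relations, for suitably oriented meridians. To obtain a representation when closing or gluing tangles, it suffices that the colours match up to sign. Applying a linear map of determinant $1/d>0$ to all colours changes the parameter to $ud$.

For $R\in\mathcal O$, call the colours at the NW, SW, NE and SE ends $x,y,x',y'$. The relation in the boundary sphere is $T_{x'}T_{y'}=T_xT_y$.

A *path* for $R$ is a continuous semialgebraic family of colourings, indexed by $t\in[0,\infty)$, with $(x,y)=(e_1,e_2)$ and
$$u(0)=0,\qquad u(t)>0\ \text{ for }t>0,\qquad u(t)\to\infty.$$
Let $M$ be the matrix with columns $x',y'$. Then $M(0)=I$, and $\det M=1$ by (1) and continuity. Thus $M$ commutes with
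$$T_{e_1}T_{e_2}=I-uk=-k^2,\qquad k=\begin{pmatrix}u&1\\-1&0\end{pmatrix}.$$
Consequently
$$M=\alpha I+\beta k=\begin{pmatrix}\gamma&\beta\\-\beta&\alpha\end{pmatrix},\qquad\gamma=\alpha+u\beta,\qquad\alpha\gamma+\beta^2=1.$$
Lift $M$ continuously with $\widetilde M(0)=1$, and put $\Theta=\widetilde M(\pi/2)-\pi/2$.

For $u>2$, the matrix $k$ has eigenvalues $\omega^{\pm1}$ with $\omega>1$. So $\widetilde M=\zeta^jk^\tau$ for unique $j\in\mathbb Z$ and $\tau\in\mathbb R$, where $k^\tau$ is lifted as a one-parameter subgroup. This subgroup moves $\pi/2$ monotonically within an interval of length less than $\pi$, reaching $0$ at $\tau=1$. Hence
$$\begin{aligned}\Theta-j\pi&\in(-\pi,\pi)&&\text{has the sign of }-\tau,\\ \Theta-j\pi+\pi/2&\in(-\pi,\pi)&&\text{has the sign of }1-\tau.\end{aligned}\tag{5}$$
Call the path *good* if $\tau\to F(R)$ and $j=m(R)$ for large $t$.

**Proposition 6.** *Every $R\in\mathcal O$ has a good path.*

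*Proof.* For $[2]$ take $u=t$. Then $M=-k^2$ and $y'=(-u,1)$, so $\tau=2$, and $j=1$ by (5). For $[-2]$, the lift $\widetilde M$ is inverted.

For a sum, use Lemma 5 to make the two parameters $u$ agree. Apply $M_1$ to the colouring of the second tangle and glue. Then $\widetilde M=\widetilde M_1\widetilde M_2$, so $j$ and $\tau$ add.

For $R^\epsilon$, let $X,X'$ be the new NW and NE colours. The crossing rule gives
$$\begin{array}{lll}\epsilon=+1:& X=e_1+u\beta x',& X'=T_Xx',\\ \epsilon=-1:& X'=(\alpha,-\beta),& X=e_1-u\beta X'.\end{array}$$
Write $\gamma_+=\gamma$ and $\gamma_-=\alpha$. In both cases
$$d:=\langle X,e_2\rangle=\beta^2+\gamma_\epsilon^2>0.$$
Normalize by the linear map $L$ with $LX=e_1$ and $Le_2=e_2$. Marking the new quantities with hats, we get
$$\hat u=ud,\qquad\hat u\hat\beta=u\beta,\qquad\hat u\hat\gamma_{-\epsilon}=u\gamma_\epsilon. \tag{6}$$

Put $\{\tau\}=(\omega^\tau-\omega^{-\tau})/(\omega-\omega^{-1})$. Then
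$$\beta=(-1)^j\{\tau\},\qquad\gamma_\pm=(-1)^j\{1\pm\tau\},\qquad \log(1+|u\{s\}|)=|s|\log\omega+O(1), \tag{7}$$
where the estimate is uniform for $s\in\mathbb R$ and $u\geq3$. Since $u\hat u=(u\beta)^2+(u\gamma_\epsilon)^2$,
$$\frac{\log\hat u}{\log u}\to2\max(|F|,|1+\epsilon F|)-1=|1+2\epsilon F|>0.$$
So $\hat u\to\infty$, and we have a path. Put $\hat F=F/(1+2\epsilon F)$. Equations (6) and (7) give $|\hat\tau|\to|\hat F|$ and $|1-\epsilon\hat\tau|\to|1-\epsilon\hat F|$. Subtracting squares shows that $\hat\tau\to\hat F$.

The map $L$ starts at the identity and fixes $e_2$, so its continuous lift fixes $\pi/2+\pi\mathbb Z$. Thus $\Theta$ and $\hat\Theta$ are equal or lie in the same component of $\mathbb R\setminus\pi\mathbb Z$. By (5),
$$2j-\operatorname{sign}\tau=2\hat\jmath-\operatorname{sign}\hat\tau$$
for large $t$. If $F\neq0$, this says that $\hat\jmath=m(R^\epsilon)$. If $F=0$, it gives $|j-\hat\jmath|\le1$. In that case, comparing signs in the last equation of (6) gives $(-1)^j=(-1)^{\hat\jmath}$. Hence $\hat\jmath=j=m(R^\epsilon)$. ∎

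Combining (5) with Lemma 4, a good path satisfies, for large $t$,
$$\Big|\tfrac2\pi\Theta+\sigma(K(R))\Big|<1,\qquad\text{and, if }F\ne0,\qquad\Big|\tfrac2\pi\Theta+\sigma(N(R))\Big|<1. \tag{8}$$

### 5.3. Proof of Theorem C

Take a good path for $R$, and an odd integer $h$ between $0$ and $-\sigma(K(R))$. By (8), we have $\Theta=h\pi/2$ at some $t>0$. There $\alpha=0$, so $M=\pm k$. The colours leaving the final crossing $[-1]$ are $y'=\pm e_1$ at the top and $T_{y'}^{-1}x'=\mp e_2$ at the bottom. The colouring therefore closes up to a real parabolic representation.

To compute the height, follow the knot and apply $\widetilde T_z^{\,\epsilon}$ at each undercrossing with overarc $z$ and sign $\epsilon$. The composite is the lifted image of $\lambda^{\pm1}$ times a power of $\mu$.

By continuity in $t$, the bottom strand of $R$ carries the argument $\pi/2$ to $\widetilde M(\pi/2)=\Theta+\pi/2$. Likewise the top strand carries $0$ to $\widetilde M(0)$, which lies in $(\Theta-\pi/2,\Theta+\pi/2)$. The final undercrossing preserves this interval and produces $\mp e_2$, whose argument there is $\Theta$. Each strand thus advances the argument by $\Theta$. The total is $h\pi$, so the height is $|h|$. ∎

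## 6. Proof of Theorem D

A Montesinos knot has at most one even denominator. By Theorem C we may assume that there is exactly one, and that $K$ is not 2-bridge. After taking a mirror image, we may assume $\sigma<0$.

### 6.1. Setup

Take rational tangles $R_0,\dots,R_r\in\mathcal O$ with fractions $F_i$, where $F_0\neq0$. For $i\geq1$, obtain $S_i$ from $R_i+[-1]$ by adding one positive crossing between its bottom ends. Stack $S_1,\dots,S_r$ on top of $R_0$, and call the result $R$.

After a quarter turn, $N(R+[-1])$ is the Montesinos knot with fractions $-\Lambda_0,\dots,-\Lambda_r$, where
$$\Lambda_0=\frac{1-F_0}{F_0},\qquad \Lambda_i=\frac{F_i}{F_i-1}\quad(i\geq1).$$
Here $\Lambda_0$ is an arbitrary fraction of type odd/even, and each other $\Lambda_i$ is an arbitrary fraction of type even/odd. By moving half twists we can put $K$ in this form. Let $\Lambda=\sum\Lambda_i$, which is not an integer.

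Use the good path for $R_i$ obtained by starting from its innermost $[\pm2]$, with parameter $s_i$. No reparametrization is needed, so all colours are rational functions of $s_i$. By (1), $2-s_i^2$ is the trace of a fixed product of meridians. **Different tuples $(s_i)$ therefore give different characters.**

Using the quantities $u,\alpha,\beta,\Theta$ of $R_i$, define plane paths $(P_i,Q_i)$ with continuous arguments $\phi_i$:
$$(P_0,Q_0)=-u(\beta,\alpha),\quad\phi_0=\Theta-\tfrac\pi2;\qquad (P_i,Q_i)=u(\alpha,-\beta),\quad\phi_i=\Theta\quad(i\geq1).$$
Each path is at the origin only when $s_i=0$. Where $P_i\neq0$, put
$$\xi_i=\operatorname{arsinh}\Big(\frac{Q_i}{P_i}\sqrt{1+P_i^2/4}\Big).$$
For $i\geq1$ we have $\xi_i\to0$ as $s_i\to0$. For every $i$, (7) gives
$$|P_i|\to\infty,\qquad \xi_i/\log|P_i|\to\Lambda_i\qquad(s_i\to\infty). \tag{9}$$

Let $\nu_i<\infty$ be the number of positive zeros of $P_i$. Let $n_i$ be the integer with $|\phi_i-n_i\pi|<\pi/2$ for large $s_i$. The intermediate value theorem gives $n_i\le\nu_i$. If $i\geq1$ and $\nu_i=0$, then $n_i=0$.

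**Lemma 7.** *We have $-\sigma(K)/2=\sum n_i+\delta$, where $\delta=1$ if $\Lambda>0$ and $\delta=0$ otherwise.*

*Proof.* The link $N(R)$ is the connected sum $N(R_0)\#K(R_1)\#\cdots\#K(R_r)$. So (8) gives $-\sigma(N(R))=2\sum n_i+1$.

The Gordon–Litherland formula applies to $R$ as in Lemma 4. Eliminate the interior variables of the $R_i$. What remains is diagonal in the successive differences of the other variables, with nonzero coefficients $F_0$ and, for each $i\ge1$, $F_i-1$ and $1$. Their reciprocals sum to $\Lambda+1\neq0$. Hence $G=G^0\oplus Fw^2$ with $F=1/(\Lambda+1)$, and
$$\sigma(K)-\sigma(N(R))=1+\operatorname{sign}(F-1)-\operatorname{sign}F=-\operatorname{sign}\Lambda.\qquad∎$$

### 6.2. Gluing

Regard $K$ as a cyclic stack of pieces. Piece $i\geq1$ is $S_i$, and piece $0$ is $R_0$ together with the final crossing. The left and right colours at the top and bottom of each piece are as follows.

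| piece | top pair | bottom pair |
|---|---|---|
| $0$ | $(e_1,x')$ | $(y',\,T_{y'}e_2)$ |
| $i\geq1$ | $(e_1,y')$ | $(T_{e_2}T_{y'}^{-1}x',\,e_2)$ |

In each piece the top pair $(v,w)$ has $u\langle v,w\rangle=P_i$, and the top and bottom pairs have the same value of $T_w^{-1}T_v$.

**Lemma 8.** *If $|P_0|=\dots=|P_r|>0$ and $\sum\xi_i=0$, then $(s_i)$ is realized by a real parabolic representation of $K$.*

*Proof.* Let $(v,w)$ be a pair with $P=u\langle v,w\rangle\neq0$, and write $|P|=2\sinh\ell$. In the basis $v,w$,
$$g:=T_w^{-1}T_v=\begin{pmatrix}1&-P\\-P&1+P^2\end{pmatrix}.$$
Its eigenvalues are $e^{\pm2\ell}$. For real $\kappa$, the matrix $g^{-\kappa}$ has positive diagonal entries, and both off-diagonal entries equal $\operatorname{sign}(P)\sinh(2\ell\kappa)/\cosh\ell$.

By (1), any other pair with the same $g$ is, up to the signs of its members, the image of $(v,w)$ under an element of $SL_2(\mathbb R)$. That element centralizes $g$. So in piece $i$, the bottom pair is $g^{-\kappa_i}$ applied to the top pair, up to signs, for some $\kappa_i$.

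We read off $\kappa_i$ from $y'=(e_1-\alpha x')/\beta$ when $i=0$, and from $e_2=(y'-\beta e_1)/\alpha$ when $i\geq1$. In both cases $2\ell\kappa_i=\xi_i$.

Rescale all colourings to $u=1$. Since the $|P_i|$ agree, we can glue the pieces successively using elements of $SL_2(\mathbb R)$. The last pair is $g^{\sum\kappa_i}=I$ applied to the first, so the stack closes. ∎

We also use **degenerate gluing**, where all $P_i=0$. If $P_i=0$ and $s_i>0$, the top colours of piece $i$ are $\pm e_1$, its bottom colours are $\pm e_2$, and $u=|Q_i|$. After rescaling to $u=1$, this piece can therefore join colours $\pm v$ below to $\pm w$ above whenever $|\langle v,w\rangle|=|Q_i|$.

For $s_i=0$ we use colourings by parallel vectors, which are constant on each strand. They allow $w=v$ if $i\geq1$, and any parallel nonzero $v,w$ if $i=0$.

Let $I=\{i\geq1:\nu_i>0\}$. To simplify notation, we index the pieces so that the elements of $I$ are $1,2,\dots$ in stacking order. The remaining pieces stay in their places in the stack.

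### 6.3. The case $|I|\geq3$

Choose positive zeros of $P_1,P_2,P_3$, and set all other $s_i=0$. Degenerate gluing requires vectors $v_0,\dots,v_3$ with $|\langle v_{i-1},v_i\rangle|=|Q_i|$ for $i=1,2,3$ and with $v_3$ parallel to $v_0$. These exist with any prescribed nonzero value of $\langle v_0,v_2\rangle$. By (1), $\nu(K)=\infty$.

### 6.4. The case $|I|\le1$

Apply Lemma 5 to $|P_1|,\dots,|P_r|$. For $i\geq2$, $P_i$ vanishes only at $s_i=0$. Hence $s_1>0$ after the start of the resulting path. Along it put $P=P_1$ and $\eta=\sum_{i\geq2}\xi_i$. The function $\eta$ extends continuously by zero where $P=0$. So
$$Q=Q_1\cosh\eta+\operatorname{sign}(P)\sqrt{Q_1^2+\frac{P^2}{1+P^2/4}}\;\sinh\eta$$
is continuous. It equals $Q_1$ where $P=0$. Elsewhere it satisfies
$$\frac QP\sqrt{1+P^2/4}=\sinh\sum_{i\geq1}\xi_i .$$
Thus $(P,Q)$ has a continuous argument $\phi$ starting at 0. It equals $\phi_1$ where $P=0$, and otherwise lies in the same component of $\mathbb R\setminus(\pi/2+\pi\mathbb Z)$ as $\phi_1$.

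Stop the paths $(P,Q)$ and $(P_0,Q_0)$ when $|P|$ and $|P_0|$ first reach a large number $H$. Choose $C$ so that the norm $\max(|P|,|Q|/C)$ is at most $H$ on both stopped paths. By Lemma 5, we can traverse them with equal norms.

The sum $\phi+\phi_0$ starts at $-\pi/2$. By (9), it ends at $(n_0+n_1)\pi+\vartheta$, where $|\vartheta|<\pi$ and $\vartheta$ has the sign of $\Lambda$. By Lemma 7, it therefore takes each value $j\pi$ with $0\le j<-\sigma/2$.

At such a time $(P,Q)=\pm(P_0,-Q_0)\neq(0,0)$. If $P\neq0$, Lemma 8 gives a representation. If $P=0$, then $|Q_0|=|Q_1|>0$ and $s_i=0$ for $i\geq2$, so degenerate gluing gives one. The relation between $\phi$ and $\phi_1$ shows that $(s_0,s_1)$ determines $j$. These $-\sigma/2$ characters are therefore distinct.

### 6.5. The case $|I|=2$

Choose positive zeros of $P_1,P_2$ and any zero $s_0\geq0$ of $P_0$. Set the other $s_i=0$. There are nonzero vectors $v_0,v_1,v_2$ with
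$$|\langle v_0,v_1\rangle|=|Q_1|,\qquad|\langle v_1,v_2\rangle|=|Q_2|,\qquad|\langle v_2,v_0\rangle|=|Q_0|.$$
So degenerate gluing gives at least
$$(\nu_0+1)\nu_1\nu_2\geq\nu_0+\nu_1+\nu_2-1$$
characters. Put $D=\sum_{i=0}^2(\nu_i-n_i)\geq0$. By Lemma 7, it suffices to find $1+\delta-D$ more. We find one when $D=0$, and another when $\delta=1$ and $D\le1$.

Call $i\in\{0,1,2\}$ *tight* if $\nu_i=n_i$. For a tight index, $\phi_i$ begins in $(-\pi/2,\pi/2)$ and crosses $\pi/2+\pi\mathbb Z$ upward at every positive zero of $P_i$. Thus $\xi_i\to+\infty$ just before each positive zero, and $\xi_i\to-\infty$ just after it. If $0$ is tight, then also $\xi_0\to-\infty$ as $s_0\to0$.

*Suppose $D=0$.* Let $b_i\le\infty$ be the first positive zero of $P_i$. Among indices with $b_j<\infty$, choose $j$ minimizing $H=\max_{[0,b_j]}|P_j|$. Let $c_i<b_i$ be the first point where $|P_i|=H$.

Use Lemma 5 twice, keeping all $|P_i|$ equal. First move each $s_i$ from $0$ to $c_i$. Then move $s_j$ on to $b_j$ while the others return to $0$. The common value of $|P_i|$ is positive except at the two ends.

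At the start, $\sum\xi_i\to-\infty$. At the end, $\xi_j\to+\infty$, and if $j\neq0$ then
$$|\sinh\xi_0/\sinh\xi_j|=|Q_0/Q_j|\to0.$$
The remaining terms tend to zero, so $\sum\xi_i\to+\infty$. The sum therefore vanishes somewhere, and Lemma 8 gives a character with $0<s_1<b_1$.

*Suppose $\delta=1$ and $D\le1$.* Let $a_i\geq0$ be the last zero of $P_i$. Apply Lemma 5 on the intervals $[a_i,\infty]$, and let $P$ be the common value of $|P_i|$.

At least two of $0,1,2$ are tight. Near the start, a tight index in $\{1,2\}$ contributes $-\log(1/P)+O(1)$ to $\sum\xi_i$. A second tight index contributes a term tending to $-\infty$. The third index contributes at most $\log(1/P)+O(1)$, and the terms with $i\geq3$ tend to zero. So $\sum\xi_i\to-\infty$ at the start. At the other end $\sum\xi_i\to+\infty$, by (9) and $\Lambda>0$. Lemma 8 gives a character with $s_1>a_1\geq b_1$.

The values of $s_1$ distinguish these characters from each other and from the degenerate ones. This proves Theorem D. ∎
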